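# Delooping the functor calculus tower by forgetting the right action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducoulombier and Turchin proved that the tower of derived infinitesimal bimodule maps out of the little $m$-discs operad is the $m$-fold loop space of the corresponding tower of derived bimodule maps. We give a short proof. Both sides preserve homotopy limits in the target, so one may assume that the right action on the target is cofree. Then only left actions matter, and the theorem follows from a cover of the disc by two open sets. The same argument proves their generalisations to coherent operads and coherent infinitesimal bimodules.

## 1. Introduction

Throughout, $O$ is a $\Sigma$-cofibrant topological operad with $O(0)=*$ and $O(1)\simeq *$. The main example is the little discs operad $\mathcal B_m$. A map of $O$-bimodules $\eta\colon O\to M$ makes $M$ an infinitesimal bimodule.

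We write $T_k$ for truncation to arities $\le k$, with $T_\infty$ meaning no truncation. A superscript $h$ denotes a derived mapping space. *Equivalence* means weak homotopy equivalence. Two towers are equivalent if they are joined by a zigzag of maps of towers that are equivalences at every stage.

We reprove the three main theorems of [DT].

**Theorem A** ([DT, Main Theorem 1]). *Let $\eta\colon\mathcal B_m\to M$ be a map of $\mathcal B_m$-bimodules with $M(0)=*$. There is an equivalence of towers*
$$T_k\mathrm{Ibimod}^h_{\mathcal B_m}(T_k\mathcal B_m,T_kM)\simeq\Omega^m\,T_k\mathrm{Bimod}^h_{\mathcal B_m}(T_k\mathcal B_m,T_kM),\qquad 0\le k\le\infty,$$
*where loops are based at $T_k\eta$.*

For an infinitesimal bimodule $N$, let $C_N$ be the mapping cone of the left action $O(2)\times N(0)\to N(1)$, based at the cone point. We read $\mathrm{Map}_*(C_N,-)$ in the derived sense; this makes no difference if $N(0)$ and $N(1)$ are cofibrant. The definition of coherence is recalled in Section 5.

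**Theorem B** ([DT, Main Theorems 2 and 3]). *Let $\mu\colon N\to O$ be a map of infinitesimal bimodules, and $\eta\colon O\to M$ a map of bimodules with $M(0)=*$. If $N$ is $\kappa$-coherent, where $1\le\kappa\le\infty$, there is an equivalence of towers*
$$T_k\mathrm{Ibimod}^h_O(T_kN,T_kM)\simeq\mathrm{Map}_*\big(C_N,\,T_k\mathrm{Bimod}^h_O(T_kO,T_kM)\big),\qquad 0\le k\le\kappa.$$
*For $N=O$, one may replace $C_N$ by the unreduced suspension $\Sigma O(2)$.*

### Earlier proofs

The case $m=1$ is due to Dwyer–Hess [DH] and Turchin [T], with another proof by Batanin–De Leger [BD]. Dwyer and Hess announced the untruncated statement for all $m$ (see [DT, §1.4]). Boavida de Brito and Weiss [BW] obtained the related delooping of embedding spaces using configuration categories.

The proof in [DT] builds Boardman–Vogt resolutions in Reedy model categories and compares the layers of the two towers. It needs a separate reduction to the case $O(1)=*$. It verifies coherence of $\mathcal B_m$ by analysing the strata of Fulton–MacPherson compactifications. For general $N$ the proof is sketched.

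De Leger [DL] recently gave a proof of the untruncated delooping for little cubes operads. It rests on a cofinality theorem for polynomial 2-monads attached to coloured versions of these operads. It also assumes that several results on polynomial monads extend to 2-monads, with proofs deferred to later work [DL, §1.5].

### What is new

For each $n$, the infinitesimal left action on $N$ gives a commutative square
$$\begin{array}{ccc}
\coprod_{i=1}^n O(n)\times O(2)\times N(0)&\longrightarrow&O(n+1)\times N(0)\\
\downarrow&&\downarrow\\
\coprod_{i=1}^n O(n)\times N(1)&\longrightarrow&N(n).
\end{array}\tag{1}$$
The inputs of $O(n+1)$ are named $1,\dots,n,\star$. On the $i$-th summand, those of $O(2)$ are named $i,\star$. The two routes send $(\theta,\beta,z)$ to
$$(\theta\circ_i\beta)\circ_\star z=\theta\circ_i(\beta\circ_\star z).$$
Let $Q(n)$ be the double mapping cylinder of the top and left arrows, and $q_n\colon Q(n)\to N(n)$ the induced map. A map is *acyclic* if all its homotopy fibres have the integral homology of a point. Every equivalence is acyclic.

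**Theorem C.** *Theorem B holds with $\kappa$-coherence replaced by the assumption that $q_n$ is acyclic for all finite $n$ with $2\le n\le\kappa$.*

For $O=N=\mathcal B_m$, each $q_n$ is an equivalence (Section 3). Since $\mathcal B_m(2)\simeq S^{m-1}$, this gives Theorem A. Coherence implies that the $q_n$ are acyclic (Section 5), which gives Theorem B.

Here is the idea for $\mathcal B_m$. Every bimodule is a homotopy limit of bimodules $RY$ coinduced from left modules $Y$. Maps into $RY$ only see the left action on the source. As a left module, $\mathcal B_m$ is free on one element of arity one, so the bimodule mapping space is $Y(1)$. As an infinitesimal left module, $\mathcal B_m$ is presented by (1), so the other mapping space is
$$\operatorname{hofib}\big(Y(1)\to\mathrm{Map}(S^{m-1},Y(1))\big)\simeq\Omega^mY(1).$$

The proof uses no Reedy structures, Boardman–Vogt resolutions, compactifications, polynomial monads, or induction up the tower. It uses no result of [DT]. Trees occur only in Section 5, because coherence is defined in terms of them, and Theorem A does not need that section.

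**Borrowed ideas.** The map $\xi$ in §4.3 is a special case of the formula in [DT, §6.2]. For $n=2$, asking that (1) be a homotopy pushout is the strong coherence condition of [DT, §4.1]. The strategy of reducing to free objects, and then to a fact about punctured discs, is modelled on Francis's proof of the cofibre sequence for the cotangent complex of an $E_m$-algebra [F, §2]; see also [HA, §7.3.5] and [Ho]. Our argument is an unstable, dual form of it.

## 2. Conventions and standard facts

Spaces are compactly generated. Symmetric sequences are indexed by finite sets, and $[n]=\{1,\dots,n\}$.

Fix $1\le k\le\infty$. A $k$-truncated module is defined on sets of size $\le k$. Its operations and axioms apply whenever all module elements involved have arity $\le k$. We usually omit $T_k$ from the notation.

There are three kinds of action of $O$ on a sequence $P$, each equivariant, unital and associative:

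- A *right action* gives $x(\mathbf a)\in P(\coprod_s U_s)$ for $x\in P(S)$ and $\mathbf a=(a_s\in O(U_s))_{s\in S}$.
- A *left action* gives $\theta(x_1,\dots,x_r)\in P(\coprod_i S_i)$ for $\theta\in O(r)$, $r\ge0$, and $x_i\in P(S_i)$.
- An *infinitesimal left action* gives $\theta\circ_\star x\in P(S\sqcup U)$ for $\theta\in O(S\sqcup\star)$ and $x\in P(U)$.

A right action can equally be specified by partial compositions. One inserts nullary operations first in order to stay in arities $\le k$.

A *bimodule* has a right and a left action, and an *infinitesimal bimodule* has a right and an infinitesimal left action. They satisfy, respectively,
$$\begin{aligned}
\theta(x_1,\dots,x_r)(\mathbf a_1,\dots,\mathbf a_r)&=\theta\big(x_1(\mathbf a_1),\dots,x_r(\mathbf a_r)\big),\\
(\theta\circ_\star x)(\mathbf b,\mathbf a)&=\theta(\mathbf b,1)\circ_\star x(\mathbf a).
\end{aligned}\tag{2}$$
Call these categories $\mathsf B$ and $\mathsf I$. Dropping the right action gives the categories $\mathsf B^\ell$ of left modules and $\mathsf I^\ell$ of infinitesimal left modules. For any of these categories $\mathsf C$, we write $\mathsf C(-,-)$ for the space of strict maps.

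A left module $Y$ with a point $e\in Y(1)$ has the infinitesimal left action $\theta\circ_\star y=\theta(e,\dots,e,y)$. For a bimodule under $O$, one takes $e=\eta(1)$.

We use the following general facts.

**(S1) Model structures.** Each of the four categories has a projective model structure, whose equivalences and fibrations are defined aritywise. For $\mathsf B$ and $\mathsf B^\ell$ see [DFT, §2]; a left module is a bimodule over $O$ and the trivial operad. The categories $\mathsf I$ and $\mathsf I^\ell$ are categories of continuous diagrams of spaces, with aritywise colimits; see [Pi] and [DFT, §4].

All objects are fibrant, and limits and cotensors are aritywise. Hence, for cofibrant $P$, the functor $\mathsf C(P,-)$ preserves equivalences and homotopy limits, and computes the derived mapping space. The functor $\mathsf C(-,Y)$ sends cofibrations to fibrations and preserves equivalences between cofibrant objects.

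**(S2) Split resolutions.** If a coaugmented cosimplicial space $V\to V^\bullet$ has extra codegeneracies, then $V\to\operatorname{holim}V^\bullet$ is an equivalence [HTT, dual of Lemma 6.1.3.16].

**(S3) Homotopy colimits.** Homotopy colimits of spaces preserve objectwise equivalences, and a union of two open sets is their homotopy pushout over the intersection [DI]. Restriction along a right adjoint does not change a homotopy colimit [Hi, §19.6].

**(S4) Acyclic maps** (not needed for Theorem A). A map is acyclic if and only if it induces homology isomorphisms for all local coefficient systems on its target [HH]. If $f\colon V\to V'$ is acyclic, then:

- the fold map $V'\cup^h_VV'\to V'$ is an equivalence;
- the homotopy pushout product of $f$ with any map is acyclic.

Indeed, homotopy fibres over a fixed base commute with homotopy pushouts [Pu]. So the fibres of the first map are suspensions of acyclic spaces, which are weakly contractible. The fibres of the second are joins with an acyclic space, which are acyclic.

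## 3. The little discs

**Proposition 1.** *For $O=N=\mathcal B_m$ and $n\ge2$, the square (1) is a homotopy pushout.*

*Proof.* For $m=0$ all four corners are empty. Let $m\ge1$, write $B=\mathcal B_m$, and let $D$ be the open unit disc. A point $\theta\in B(n)$ is a tuple of maps $\theta_i\colon D\to D$, $x\mapsto c_i+r_ix$, with $r_i>0$ and disjoint images. Put
$$E(n)=\{(\theta,x)\in B(n)\times D:\ x\ne c_1,\dots,c_n\}.$$

Both $B(n+1)$ and $E(n)$ map to the configuration space of $n+1$ points in $D$ by forgetting radii. These maps are homotopy equivalences: small radii give sections, and linear interpolation of radii gives the homotopies. Hence the map $B(n+1)\to E(n)$ that replaces the disc $\star$ by its centre is an equivalence. Applying it, and its analogue $B(2)\to E(1)$, to the top row of (1) gives the equivalent square
$$\begin{array}{ccc}
\coprod_i B(n)\times E(1)&\longrightarrow&E(n)\\
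\downarrow&&\downarrow\\
\coprod_i B(n)\times B(1)&\longrightarrow&B(n).
\end{array}\tag{3}$$
Its top map is $(\theta,\gamma,x)\mapsto(\theta\circ_i\gamma,\theta_i(x))$, and its vertical maps forget $x$.

Now consider the square
$$\begin{array}{ccc}
\coprod_i B(n)\times (D\setminus 0)&\longrightarrow&E(n)\\
\downarrow&&\downarrow\\
\coprod_i B(n)\times D&\longrightarrow&B(n)\times D,
\end{array}\tag{4}$$
with horizontal maps $(\theta,x)\mapsto(\theta,\theta_i(x))$ and vertical inclusions. It maps to (3) by setting $\gamma=1$ in the left column and forgetting $x$ in the bottom row. This is an equivalence at each corner. At the top left, we use that $x\mapsto(0,x)$ is an equivalence from $D\setminus0$ to the configuration space of two points in $D$.

Finally, (4) displays the cover of $B(n)\times D$ by the two open sets "$x$ lies in a little disc" and "$x$ is not a centre", together with their intersection. So it is a homotopy pushout. ∎

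## 4. Proof of Theorem C

Fix $1\le k\le\kappa$. We first construct the equivalence at stage $k$, and check compatibility between stages in §4.6.

### 4.1 Coinduction

**Lemma 2.** *The forgetful functors $u\colon\mathsf B\to\mathsf B^\ell$ and $u\colon\mathsf I\to\mathsf I^\ell$ have right adjoints $R$, given by the same formula on underlying right modules. The adjunctions are homeomorphisms of mapping spaces, $RY(0)=Y(0)$, and $u$ preserves cofibrant objects.*

*Proof.* We use the usual right adjoint of the composition product with $O$:
$$RY(n)=\prod_{j_1+\dots+j_n\le k}\mathrm{Map}_{\Sigma_{j_1}\times\dots\times\Sigma_{j_n}}\big(O(j_1)\times\dots\times O(j_n),\,Y(j_1+\dots+j_n)\big).$$
An element is an equivariant rule $\mathbf a\mapsto\varphi[\mathbf a]$. The right action is $\varphi(\mathbf b)[\mathbf a]=\varphi[\mathbf b(\mathbf a)]$, where $\mathbf b(\mathbf a)$ is formed by composition in $O$. The left action, or the infinitesimal left action, is copied from (2):
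$$\begin{aligned}
\theta(\varphi_1,\dots,\varphi_r)[\mathbf a_1,\dots,\mathbf a_r]&=\theta\big(\varphi_1[\mathbf a_1],\dots,\varphi_r[\mathbf a_r]\big),\\
(\theta\circ_\star\varphi)[\mathbf b,\mathbf a]&=\theta(\mathbf b,1)\circ_\star\varphi[\mathbf a].
\end{aligned}$$
The axioms follow from those of $O$ and $Y$.

The map $\varepsilon\colon RY\to Y$, $\varphi\mapsto\varphi[1,\dots,1]$, respects the (infinitesimal) left action. A map $f\colon uP\to Y$ has a unique lift along $\varepsilon$ that respects right actions, namely $\hat f(x)[\mathbf a]=f(x(\mathbf a))$. By (2), this lift also respects the (infinitesimal) left action. Both $f\mapsto\hat f$ and its inverse are continuous, which proves the adjunction.

Since $O$ is $\Sigma$-cofibrant, $\prod O(j_i)$ is a cofibrant $\prod\Sigma_{j_i}$-space. Thus $R$ preserves trivial fibrations, and so $u$ preserves cofibrant objects. ∎

Choose a cofibrant replacement $A\to O$ in $\mathsf B$. Replace $N$ by a cofibrant replacement in $\mathsf I$; by (S3), this does not affect the hypothesis on $q_n$.

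By Lemma 2, $A$ is cofibrant in $\mathsf B^\ell$ and $N$ is cofibrant in $\mathsf I^\ell$. Cofibrations in $\mathsf I^\ell$ are aritywise cofibrations, since the generating ones are aritywise sums of maps $O(j)\times S^{d-1}\to O(j)\times D^d$. In particular $N(0)$, $N(1)$ and $C_N$ are cofibrant spaces.

### 4.2 The square as a presentation

The free objects of $\mathsf I^\ell$ on a space $V$ placed in arity $0$ or $1$ are
$$F_0V(n)=O(n+1)\times V,\qquad F_1V(n)=\coprod_{i=1}^nO(n)\times V.$$
So the spaces $Q(n)$ form a cofibrant object $Q$ of $\mathsf I^\ell$, namely the double mapping cylinder of
$$F_0N(0)\longleftarrow F_1\big(O(2)\times N(0)\big)\longrightarrow F_1N(1).$$
The maps $q_n$ form a morphism $q\colon Q\to N$ in $\mathsf I^\ell$. Since $O(1)\simeq*$, the maps $q_0$ and $q_1$ are always equivalences.

By freeness, $\mathsf I^\ell(Q,Y)$ is the homotopy pullback
$$\mathrm{Map}(N(0),Y(0))\times^h_{\mathrm{Map}(O(2)\times N(0),\,Y(1))}\mathrm{Map}(N(1),Y(1)).\tag{5}$$
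In particular, a map $Y\to Y'$ that is an equivalence in arities $0$ and $1$ induces an equivalence on $\mathsf I^\ell(Q,-)$.

For a pointed space $X$, define an infinitesimal bimodule $\Pi X$ by $\Pi X(S)=X^S$. The right action of $(a_s\in O(U_s))_s$ repeats the coordinate $x_s$ on $U_s$. The infinitesimal left action fills the new coordinates with the basepoint. In this case (5) reads
$$\mathsf I^\ell(Q,\Pi X)=\mathrm{Map}_*(C_N,X).$$

**Lemma 3.** *The map $q^*\colon\mathsf I(N,\Pi X)\to\mathsf I^\ell(Q,\Pi X)=\mathrm{Map}_*(C_N,X)$ is an equivalence.*

*Proof.* Let $Z\in\mathsf I^\ell$ be the quotient of $\Pi X$ with $Z(1)=X$ and $Z(n)=*$ otherwise. Because $O(0)=*$, we have $RZ(n)=\mathrm{Map}(O(1),X)^n$. The adjoint $\Pi X\to RZ$ of the quotient map is the inclusion of constant maps, so it is an equivalence. The map in the lemma factors as
$$\mathsf I(N,\Pi X)\xrightarrow{\ \simeq\ }\mathsf I(N,RZ)=\mathsf I^\ell(N,Z)\xrightarrow{\ q^*\ }\mathsf I^\ell(Q,Z)=\mathrm{Map}_*(C_N,X).$$

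Infinitesimal left actions never lower arity. So on $\mathsf I^\ell$, the truncation $T_1$ has a right adjoint, extension by one-point spaces, and $Z$ is in its image. This right adjoint preserves trivial fibrations, so $T_1$ preserves cofibrant objects. The last arrow is therefore obtained by mapping $T_1q$, an equivalence between cofibrant objects, into $T_1Z$. Hence it is an equivalence. ∎

### 4.3 The comparison maps

For any bimodule $M$ under $O$, let $X_M=\mathsf B(O,M)$ be the space of *strict* bimodule maps, based at $\eta$. Define
$$\mathrm{ev}\colon O\times\Pi X_M\to M,\qquad(\theta;g_1,\dots,g_n)\mapsto\theta\big(g_1(1),\dots,g_n(1)\big),$$
where the product is taken aritywise.

This is a map of infinitesimal bimodules. It respects the infinitesimal left action because the basepoint $\eta$ evaluates to $e=\eta(1)$. It respects the right action because, for $g\in X_M$ and $a\in O(j)$ with $j\le k$,
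$$g(1)(a)=g(a)=a\big(g(1),\dots,g(1)\big).$$

We obtain maps, strictly natural in the bimodule $M$ under $O$,
$$\underbrace{\mathrm{Map}_*\big(C_N,\mathsf B(A,M)\big)}_{\mathcal F(M)}\ \xleftarrow{\ \alpha\ }\ \underbrace{\mathsf I(N,\Pi X_M)}_{\mathcal G(M)}\ \xrightarrow{\ \xi\ }\ \underbrace{\mathsf I(N,M)}_{\mathcal H(M)}.\tag{6}$$
Here $\xi(f)=\mathrm{ev}\circ(\mu,f)$. The map $\alpha$ is that of Lemma 3, followed by the map induced by $X_M\to\mathsf B(A,M)$.

The outer terms of (6) are the two sides of the theorem. The middle term need not be homotopy invariant in $M$. We will only use it when $M$ is coinduced.

### 4.4 Coinduced targets

**Proposition 4.** *Let $Y$ be a left module with $Y(0)=*$, and let $\eta\colon O\to RY$ be a bimodule map. Then $\alpha$ and $\xi$ are equivalences for $M=RY$.*

*Proof.* As a left module, $O$ is free on $1\in O(1)$, hence cofibrant. By Lemma 2,
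$$X:=X_{RY}=\mathsf B^\ell(O,Y)=Y(1).$$
The map $X\to\mathsf B(A,RY)=\mathsf B^\ell(A,Y)$ is induced by an equivalence of cofibrant left modules, so it is an equivalence. By Lemma 3, so is $\alpha$.

The point $e=\varepsilon\eta(1)$ makes $Y$ an infinitesimal left module. There are now two infinitesimal bimodule structures on $RY$: one from $\eta$, and one coinduced from $Y$. They agree. Indeed, $\varepsilon$ is a morphism of $\mathsf I^\ell$ for the first structure, so its lift $\hat\varepsilon=\mathrm{id}$ is a morphism from the first structure to the second.

We therefore have a commutative square
$$\begin{array}{ccc}
\mathsf I(N,\Pi X)&\xrightarrow{\ \xi\ }&\mathsf I(N,RY)=\mathsf I^\ell(N,Y)\\
{\scriptstyle\simeq}\downarrow&&\downarrow{\scriptstyle q^*}\\
\mathsf I^\ell(Q,\Pi X)&\xrightarrow{\ \xi'\ }&\mathsf I^\ell(Q,Y),
\end{array}$$
where $\xi'(f)=\varepsilon\circ\mathrm{ev}\circ(\mu q,f)$ and the left arrow is the equivalence of Lemma 3.

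Consider the two maps
$$\Pi X\xleftarrow{\ \mathrm{pr}\ }O\times\Pi X\xrightarrow{\ \varepsilon\circ\mathrm{ev}\ }Y.$$
In arity $0$, all three spaces are points. In arity $1$, the maps are the projection and the action $O(1)\times Y(1)\to Y(1)$, which are equivalences. By (5), both maps induce equivalences on $\mathsf I^\ell(Q,-)$. Now $\xi'$ is a section of the first induced map followed by the second. Hence $\xi'$ is an equivalence, and so is $q^*\xi$.

It remains to show that $q^*$ is an equivalence. If $q$ is an equivalence, as it is for Theorem A, this follows from (S1).

Suppose $q$ is only aritywise acyclic. Factor it as a cofibration $Q\to P$ followed by an equivalence $P\to N$. By (S4), the fold map $P\cup_QP\to P$ is an equivalence of cofibrant objects. So, for the fibration
$$\pi\colon\mathsf I^\ell(P,Y)\to\mathsf I^\ell(Q,Y),$$
the diagonal from the total space to its fibre product with itself is an equivalence. Thus every nonempty fibre of $\pi$ is weakly contractible. Moreover $\pi$ is surjective on components, since the equivalence $q^*\xi$ factors through it. Hence $\pi$ is an equivalence, and so is $q^*$. ∎

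### 4.5 Arbitrary targets

Let $M$ be as in the theorem. The monad $Ru$ on $\mathsf B$ gives the standard coaugmented cosimplicial bimodule
$$M\to M^\bullet,\qquad M^p=(Ru)^{p+1}M.$$
Through $O\to M$, this is a diagram of bimodules under $O$.

After applying $u$, the counit $\varepsilon$ supplies extra codegeneracies. So $M\to\operatorname{holim}M^\bullet$ is an equivalence by (S2). By (S1), the two outer arrows in
$$\mathcal F(M)\to\operatorname{holim}\mathcal F(M^\bullet)\xleftarrow{\ \alpha\ }\operatorname{holim}\mathcal G(M^\bullet)\xrightarrow{\ \xi\ }\operatorname{holim}\mathcal H(M^\bullet)\leftarrow\mathcal H(M)\tag{7}$$
are equivalences.

Each $M^p$ has the form $RY$ with $Y(0)=M(0)=*$. So the two inner arrows are equivalences by Proposition 4. This proves the theorem at stage $k$, including $k=\infty$ when $\kappa=\infty$.

### 4.6 Compatibility with the towers

We now display $k$ in the notation. Choose a cofibrant replacement $N_\infty\to N$. For finite $k$, choose trivial fibrations $N_k\to T_kN_\infty$ with $N_k$ cofibrant. Truncation preserves trivial fibrations, so there are lifts $N_{k-1}\to T_{k-1}N_k$ over $T_{k-1}N_\infty$. Choose replacements $A_k$ of $T_kO$ in the same way.

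The structure maps of the towers of derived mapping spaces are given by truncating and precomposing with these lifts. The same procedure gives maps from the three terms of (6) at stage $k$ to those at any stage $1\le j\le k$. These maps commute with $\alpha$ and $\xi$, by their formulas.

Restricting a rule $\varphi$ to inputs of total arity $\le j$ defines a map $T_jR_kY\to R_jT_jY$. These maps are transitive and commute with the units and counits. So they induce compatible maps $T_jM_k^\bullet\to M_j^\bullet$ of coaugmented cosimplicial bimodules. Therefore (7) is a zigzag of maps of towers. At stage $0$ both sides of the theorem are points, because $M(0)=*$, and we extend the zigzag by points.

Finally, the compatible equivalences $C_{N_k}\to C_{N_\infty}$ let us use one pointed space at all stages. For $N=O$, we compose further with the equivalences of cofibrant pointed spaces $C_{N_\infty}\to C_O\to\Sigma O(2)$, the second of which collapses $O(1)$.

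This proves Theorem C and, with Proposition 1, Theorem A. ∎

## 5. Coherence implies acyclicity

We recall the definition from [DT, §§4.1 and 7.4]. For $n\ge2$, the objects of the poset $\Psi_n$ are the non-planar rooted trees with leaf set $[n]$ and one distinguished vertex, the *pearl*. The pearl has any arity, and all other vertices have arity $\ge2$. Arrows contract inner edges. The actions on $N$ and composition in $O$ define a functor
$$\rho(T)=N(\text{inputs of the pearl})\times\prod_{v\ne\text{pearl}}O(\text{inputs of }v).$$

Let $c$ be the one-vertex tree, which is terminal. Let $c'$ be the tree with a unary pearl at the root and one further vertex. Form $\partial\Psi_n$ by deleting the object $c$, and $\Psi'_n$ by deleting only the arrow $c'\to c$. Then $N$ is *$\kappa$-coherent* if
$$\operatorname{hocolim}_{\partial\Psi_n}\rho\longrightarrow\operatorname{hocolim}_{\Psi'_n}\rho\tag{8}$$
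is an equivalence for all finite $n$ with $2\le n\le\kappa$. *Coherent* means $\infty$-coherent. An operad is coherent if it is so as an infinitesimal bimodule over itself.

Theorem B follows from Theorem C and the next proposition.

**Proposition 5.** *If $N$ is $\kappa$-coherent, then $q_n$ is acyclic for all finite $n$ with $2\le n\le\kappa$.*

*Proof.* Attach an extra leaf $\star$ to the pearl, and name each inner edge by the set of leaves above it. The possible names form the set $\mathcal E_n$ of nonempty proper subsets of $[n]\sqcup\star$, excluding the singletons $\{i\}$ with $i\in[n]$. A tree is then a subset $T\subset\mathcal E_n$ whose members are pairwise nested or disjoint. Arrows delete members, and we have $c=\emptyset$ and $c'=\{[n]\}$.

For $\mathcal A\subset\mathcal E_n$, let $W(\mathcal A)$ be the homotopy colimit of $\rho$ over the nonempty trees $T\subset\mathcal A$. Let $w_{\mathcal A}\colon W(\mathcal A)\to N(n)$ be the natural map. We will use the following observation twice; a case of it appears in [DT, §5.3].

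> $(*)$ For $S\in\mathcal A$, the space $W(\mathcal A\setminus\{S\})$ includes by an equivalence into the homotopy colimit over all nonempty trees $T\subset\mathcal A$ other than $\{S\}$.

This holds by (S3), since the inclusion of posets has the left adjoint $T\mapsto T\setminus\{S\}$.

Call $\mathcal A$ *admissible* if it contains
$$\mathcal A_{\min}=\big\{\{\star\},\{1,\star\},\dots,\{n,\star\}\big\}$$
and if $S\in\mathcal A$ implies $S\cup\{\star\}\in\mathcal A$. The largest admissible set is $\mathcal A_{\max}=\mathcal E_n\setminus\{[n]\}$.

The nonempty trees in $\mathcal A_{\min}$ are $\{\{\star\}\}$, the trees $\{\{i,\star\}\}$, and the trees $\{\{\star\},\{i,\star\}\}$. They give the top right, bottom left and top left corners of (1). So $w_{\mathcal A_{\min}}$ is the map $q_n$.

We prove, by induction on $n$, that $w_{\mathcal A}$ is acyclic for every admissible $\mathcal A\subset\mathcal E_n$.

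*Step 1: $w_{\mathcal A_{\max}}$ is acyclic.* No chain of arrows in $\Psi'_n$ contains both $c$ and $c'$. So (8) is a homotopy pushout of the map
$$\operatorname{hocolim}_{\Psi_n\setminus\{c,c'\}}\rho\longrightarrow\operatorname{hocolim}_{\Psi_n\setminus\{c'\}}\rho.$$
By $(*)$, and because $c$ is terminal, this map is equivalent to $w_{\mathcal A_{\max}}$. The whole pushout square maps to $N(n)$, and (8) is an equivalence. By excision, $w_{\mathcal A_{\max}}$ is a homology isomorphism for every local system on $N(n)$, so it is acyclic.

This settles $n=2$, where $\mathcal A_{\min}=\mathcal A_{\max}$.

*Step 2: removing one edge.* Let $\mathcal A\ne\mathcal A_{\min}$ be admissible. Choose $S\in\mathcal A\setminus\mathcal A_{\min}$, with $\star\notin S$ if possible. Then $\mathcal A\setminus\{S\}$ is admissible. We claim that $W(\mathcal A\setminus\{S\})\to W(\mathcal A)$ is acyclic.

Every chain of nonempty trees either avoids the tree $\{S\}$ or consists of trees containing the edge $S$. Among the latter trees, $\{S\}$ is terminal. By $(*)$, the map in the claim is therefore a homotopy pushout of
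$$\operatorname{hocolim}_{\{S\}\subsetneq T\subset\mathcal A}\rho(T)\longrightarrow\rho(\{S\}).\tag{9}$$

Let $J$ be the set of inputs of the pearl of the tree $\{S\}$. If $\star\in S$, then $J=S\setminus\{\star\}$. Otherwise $J=[n]/S$, the set obtained by collapsing $S$ to a point. In both cases $2\le|J|<n$.

Cutting a tree $T\ni S$ at the edge $S$ gives a pearled tree with leaf set $J$ and an ordinary tree. The space $\rho(T)$ splits as the corresponding product, and the condition $T\subset\mathcal A$ restricts the two pieces independently. So the indexing poset in (9) is a product of two posets with terminal objects, with the terminal pair removed. Hence (9) is the homotopy pushout product of $w_{\mathcal A'}$ with another map, where $\mathcal A'\subset\mathcal E_J$ is the set of edges allowed in the pearled piece.

The set $\mathcal A'$ is admissible:

- If $\star\in S$, then $\mathcal A'$ consists of the members of $\mathcal A$ properly contained in $S$. These include $\{\star\}$ and all $\{j,\star\}$ with $j\in J$. By the choice of $S$, they all contain $\star$.
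- If $\star\notin S$, then $\mathcal A'$ consists of the members of $\mathcal E_J$ whose preimage in $[n]\sqcup\star$ belongs to $\mathcal A$. It inherits closure under adding $\star$. It contains $\{\star\}$ and all $\{j,\star\}$; for the collapsed point $j$, this uses $S\cup\{\star\}\in\mathcal A$.

By induction, $w_{\mathcal A'}$ is acyclic. So (9) is acyclic by (S4), and the claim follows by excision.

*Step 3: conclusion.* Repeating Step 2 shows that, for every admissible $\mathcal A$, the map $W(\mathcal A_{\min})\to W(\mathcal A)$ is a homology isomorphism for all local systems pulled back from $N(n)$. So $w_{\mathcal A}$ is acyclic if and only if $w_{\mathcal A_{\min}}$ is. By Step 1, one of these maps is acyclic, and hence all are. ∎
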